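\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\restr}{\upharpoonright}
\newcommand{\wgt}{\mathtt{wgt}}

\begin{document}
\title[$K$-triviality and lower cones of c.e.\ sets]{$K$-triviality and the lower cones of computably enumerable sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmpalias and Li proved that a computably enumerable set $A$ is $K$-trivial exactly when the halting problem uniformly computes the sets whose initial segment complexity is at most that of $A$, and exactly when all these sets are truth-table reducible to the halting problem. We give a short proof of this theorem from the coding theorem and the limit lemma. Their decanter analysis is replaced by a greedy rule and a single sum. We also give a short direct proof of the result of Nies that they quote, namely that every $K$-trivial set is truth-table reducible to the halting problem.
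\end{abstract}
\maketitle

\section{Introduction}
The initial segments of a computably enumerable (c.e.) set carry little information, and only countably many sets have initial segments that are at least as simple. Barmpalias and Li \cite{BL} determined when the halting problem can list all of these sets: this happens only for the c.e.\ sets of the least possible complexity, the $K$-trivial ones. Their proof has two substantial parts:
\begin{itemize}
\item[(I)] the theorem of Nies \cite{Nies} that $K$-trivial sets are truth-table reducible to the halting problem, which they quote;
\item[(II)] a priority construction, below any c.e.\ set that is not $K$-trivial, of a set that escapes a given list.
\end{itemize}
The purpose of this paper is to give short proofs of both parts. We assume no theorem about $K$-trivial sets.

Section \ref{se:back} records the standard facts that we need. In Section \ref{se:cone} we state the theorem, reduce it to (I) and (II), and compare our arguments with the earlier ones. Sections \ref{se:triv} and \ref{se:nontriv}, which are independent of each other, contain the proofs of (I) and (II).

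\section{Background on prefix-free complexity}\label{se:back}
We identify sets of natural numbers with infinite binary sequences. We write $X\restr_n$ for the first $n$ bits of $X$, and $\preceq$ or $\prec$ for the prefix relation. A string counts as an extension of itself. The prefix-free complexity of a string, number or pair $x$ is $K(x)$. We fix a computable integer-valued approximation $K_s(x)$ to it which is nonincreasing in $s$.

Following \cite{DHL}, we write $X\leq_K Y$ if $K(X\restr_n)\leq K(Y\restr_n)+O(1)$. A set $X$ is \emph{$K$-trivial} if $K(X\restr_n)\leq K(n)+O(1)$. A family of sets is \emph{uniformly computable in $\emptyset'$} if it can be listed as $(X_e)$ so that the function $(e,x)\mapsto X_e(x)$ is computable from the halting problem $\emptyset'$. By the limit lemma, there is then a computable function $X_e(x)[s]$ that converges to $X_e(x)$ as $s\to\infty$.

We use three facts about $K$, all of which can be found in \cite[Chapter 3]{DH}. First, $\sum_x 2^{-K(x)}\leq 1$. Second, applying a partial computable function, possibly with one extra bit of input, raises complexity by at most a constant. The third is the \emph{coding theorem}:
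\begin{equation}\label{eq:coding}
\parbox{10.5cm}{If $\mu\geq 0$ is computably approximable from below and $\sum_x\mu(x)<\infty$, then $\mu(x)=O(2^{-K(x)})$.}
\end{equation}

\section{The lower cone of a computably enumerable set}\label{se:cone}
\subsection{The characterization}
For every c.e.\ set $A$, all members of the cone $\{X\mid X\leq_K A\}$ are computable from $\emptyset'$ (see \cite[Section 2]{BV}). The following theorem says when this is true uniformly.

\begin{thm}[Barmpalias and Li \cite{BL}]\label{th:main}
For a c.e.\ set $A$, these conditions are equivalent:
\begin{itemize}
\item[(a)] $A$ is $K$-trivial;
\item[(b)] each $X\leq_K A$ is truth-table reducible to $\emptyset'$;
\item[(c)] the family $\{X\mid X\leq_K A\}$ is uniformly computable in $\emptyset'$.
\end{itemize}
\end{thm}

We derive it from two propositions, which are parts (I) and (II) above.

\begin{prop}[Nies \cite{Nies}]\label{pr:triv}
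Every $K$-trivial set is truth-table reducible to $\emptyset'$.
\end{prop}

\begin{prop}[Barmpalias and Li \cite{BL}]\label{pr:nontriv}
If $A$ is c.e.\ and not $K$-trivial, and $(X_e)$ is uniformly computable in $\emptyset'$, then some $B\leq_K A$ differs from every $X_e$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:main}]
A set that is $\leq_K$ a $K$-trivial set is $K$-trivial, so Proposition \ref{pr:triv} gives (a)$\Rightarrow$(b). Proposition \ref{pr:nontriv} gives (c)$\Rightarrow$(a).

Assume (b). Let $Y_e(x)$ be the value at $\emptyset'$ of the truth table that the $e$th program outputs on $x$, and $0$ if it outputs none. The family $(Y_e)$ is uniformly computable in $\emptyset'$ and contains the cone. Put $Z_{e,c}(x)=Y_e(x)$ if $K(Y_e\restr_n)\leq K(A\restr_n)+c$ for all $n\leq x$, and $Z_{e,c}(x)=0$ otherwise. This family is also uniformly computable in $\emptyset'$, and it still contains the cone. Each $Z_{e,c}$ is either finite or $\leq_K A$ with constant $c$, so it lies in the cone. Hence (c) holds.
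\end{proof}

The proof shows that (c) may equally be read as saying that the cone is \emph{contained} in a family that is uniformly computable in $\emptyset'$. It also gives the version for several sets, which was deduced in \cite{BL} from a further priority construction in \cite{Ba}.

\begin{coro}[\cite{BL}]\label{co:many}
Let $A_0,\dots,A_k$ be c.e.\ and let $\mathcal{C}=\{X\mid \forall i\leq k\ (X\leq_K A_i)\}$. Then some $A_i$ is $K$-trivial if and only if all members of $\mathcal{C}$ are truth-table reducible to $\emptyset'$, if and only if $\mathcal{C}$ is uniformly computable in $\emptyset'$.
\end{coro}

\subsection{Relation to earlier proofs}
Proposition \ref{pr:triv} was obtained in \cite{Nies} by the golden run method, which grew out of the decanter method of \cite{DHNS}. There is a route to the lowness of $K$-trivial sets that avoids the golden run \cite{cover,BDMN}, but it passes through the solution of the covering problem for Martin-L\"of random sets. Our argument is a pared-down golden run. It is closest to the game presentation of Bienvenu and Shen \cite{BS}, from which we take two ideas: attaching to each string a process that makes repeated recursive calls with a small fixed budget, and combining the strategies for all constants.

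The simplification is that our procedures never look at the given set. They need no approximation to it and no Turing functional, and no call is cancelled or suspended when an approximation changes. A string turns out to be a prefix of the set exactly when all the calls that one procedure makes on it return, and this is already a truth-table condition. Unlike the full golden run, the argument is not meant to prove lowness for $K$.

The only previous proof of Proposition \ref{pr:nontriv} that we know is the one in \cite{BL}, which is closely related to \cite{Ba}. We keep its use of movable witnesses, and its idea that a witness settles because an attempt to make $A$ $K$-trivial must fail. In \cite{BL} each witness has an auxiliary machine, a counter and an adjustable threshold, all of which change as the construction proceeds. The cost is then estimated with infinitely many nested containers that record how often each description has been reused.

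Here the hypothesis that $A$ is not $K$-trivial is used once, before any witness is defined, in a greedy rule (Lemma \ref{le:accept}). This rule is in the spirit of the hungry sets of Hirschfeldt, Nies and Stephan \cite{HNS}. The witnesses are the iterates of a single function. The budget $2^{-y}$ is attached to the \emph{position} $y$ rather than to a witness. Since a position is abandoned at most once, the whole count of reuses reduces to the sum $\sum_y 2^{-y}$.

\section{Proof of Proposition \ref{pr:triv}}\label{se:triv}
\subsection{The procedures}
Fix an integer $N\geq 1$. For each string $\tau$ let $\epsilon_\tau=2^{-2|\tau|-1}/N$, so that $\sum_\tau\epsilon_\tau=1/N$. We describe a computable process that gives a positive rational weight $\wgt(n)$ to some numbers $n$, at most once to each; all other numbers have weight $0$. A string $\rho$ becomes \emph{confirmed} when its length has received a weight and we see that
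\[
2^{-K(\rho)}>\wgt(|\rho|)/N.
\]
The procedure $P_d(\sigma,p)$ takes a string $\sigma$ and a rational \emph{goal} $p>0$. It may or may not return. It is designed to have the following property.
\begin{equation}\label{eq:spec}
\parbox{10.5cm}{If $P_d(\sigma,p)$ returns, it returns a finite set $L$ of numbers $\geq|\sigma|$ of total weight at least $p$, and for each $n\in L$ the string $\sigma$ has at least $d$ confirmed extensions of length $n$.}
\end{equation}

The procedure $P_0(\sigma,p)$ gives weight $p$ to an unused number $n\geq|\sigma|$ and returns $\{n\}$. For $d>0$, the procedure $P_d(\sigma,p)$ runs the following loop for all $\tau\succeq\sigma$ in parallel.
\begin{enumerate}
\item Call $P_{d-1}(\tau,\epsilon_\tau p)$ and wait until it returns a set $L$.
\item Wait until, for each $n\in L$, the string $\sigma$ has at least $d$ confirmed extensions of length $n$. Declare this subcall \emph{completed} and go back to (1).
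\end{enumerate}
As soon as the goals of its completed subcalls add up to at least $p$, the procedure stops its loops and returns the union of the sets returned by these subcalls. Unfinished subcalls are left running.

Different subcalls return disjoint sets, because each uses its own fresh numbers. So \eqref{eq:spec} holds by induction on $d$. Note that the loop for $\tau$ makes at most $1/\epsilon_\tau$ subcalls. The whole process consists of the call $P_N(\lambda,1)$, where $\lambda$ is the empty string, dovetailed with all the calls that descend from it.

\subsection{Verification}
\begin{lem}\label{le:weight}
We have $\sum_n\wgt(n)<3$, and the call $P_N(\lambda,1)$ never returns.
\end{lem}
\begin{proof}
Consider a call $P_d(\sigma,p)$ with $d>0$. The subcalls that are not last in their loop were completed without the goal being reached, so their goals add up to at most $p$. The goals of the last subcalls add up to at most $\sum_\tau\epsilon_\tau p=p/N$. By induction on $d$, the call and its descendants give out weight at most $(1+1/N)^dp$. Hence the total weight is at most $(1+1/N)^N<3$.

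If $P_N(\lambda,1)$ returned a set $L$, then \eqref{eq:spec} would give
\[
\sum_\rho 2^{-K(\rho)}>\sum_{n\in L}N\cdot\frac{\wgt(n)}{N}\geq 1,
\]
which is impossible.
\end{proof}

Now let $X$ be $K$-trivial, and write $\wgt_N$ for the weights produced with parameter $N$. The function $n\mapsto\sum_{j\geq1}\wgt_{j^3}(n)/j^2$ is approximable from below, and it has a finite sum by Lemma \ref{le:weight}. By \eqref{eq:coding} and the $K$-triviality of $X$, it is at most $c\cdot 2^{-K(X\restr_n)}$ for some constant $c$. Fix $j>c$ and $N=j^3$. For this $N$,
\begin{equation}\label{eq:conf}
\text{if $n$ receives a weight, then $X\restr_n$ is eventually confirmed.}
\end{equation}

Among the calls $P_d(\sigma,p)$ that are made with $\sigma\prec X$ and never return, fix one with the least $d$. There is such a call by Lemma \ref{le:weight}, and $d>0$ because $P_0$ always returns.

\begin{lem}\label{le:test}
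A string $\tau\succeq\sigma$ is a prefix of $X$ if and only if every subcall made by the loop for $\tau$ in this call returns.
\end{lem}
\begin{proof}
If $\tau\prec X$, the subcalls return by the minimality of $d$. Suppose that $\tau\not\prec X$ and that a subcall in its loop returns $L$. For each $n\in L$, the string $\tau$ has $d-1$ confirmed extensions of length $n$. The string $X\restr_n$ extends $\sigma$ but not $\tau$, and it is eventually confirmed by \eqref{eq:conf}. So the subcall is eventually completed. If all subcalls in the loop returned, then $1/\epsilon_\tau$ of them would be completed and $P_d(\sigma,p)$ would return, a contradiction.
\end{proof}

To test whether $\tau\succeq\sigma$ is a prefix of $X$, ask $\emptyset'$, for each $i\leq 1/\epsilon_\tau$, whether the loop for $\tau$ makes an $i$th subcall and whether that subcall returns. To find $X(x)$, apply this test to all extensions of $\sigma$ of length $|\sigma|+x+1$. The questions, and the Boolean function to be applied to their answers, are computable from $x$. So $X$ is truth-table reducible to $\emptyset'$. \qed

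\section{Proof of Proposition \ref{pr:nontriv}}\label{se:nontriv}
Let $(A_s)$ be a computable enumeration of a set $A$ that is not $K$-trivial, and let $X_e(x)[s]$ be a computable approximation to the given family.

\subsection{Descriptions of the segments of \texorpdfstring{$A$}{A}}
Fix a computable function $n(s)\leq s$ that takes every value infinitely often, and put $\sigma_s=A_s\restr_{n(s)}$. Let $w_s=2^{-K_s(\sigma_s)}$ if the pair $(\sigma_s,K_s(\sigma_s))$ has not occurred at an earlier stage, and let $w_s=0$ otherwise. Then $\sum_s w_s\leq\sum_\sigma\sum_{k\geq K(\sigma)}2^{-k}\leq 2$. Since the approximations to $A$ and $K$ settle, each pair $(A\restr_n,K(A\restr_n))$ occurs, and each string occurs in only finitely many pairs. Therefore:
\begin{gather}
\text{for each $n$ there is $s$ with $\sigma_s=A\restr_n$ and $w_s=2^{-K(A\restr_n)}$;}\label{eq:opt}\\
\text{for each $t$ and all large $s$, either $w_s=0$ or $A\restr_t\preceq\sigma_s$.}\label{eq:late}
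\end{gather}

\begin{lem}\label{le:accept}
There is a computable relation `$y$ accepts $s$' such that for every number $y$:
\begin{itemize}
\item[(i)] $y$ accepts all but finitely many stages $s$;
\item[(ii)] for every set $Z$, the sum of the $w_s$ such that $y$ accepts $s$ and $\sigma_s\prec Z$ is at most $2^{-y}$.
\end{itemize}
\end{lem}
\begin{proof}
Fix $y$. Each string $\tau$ carries a load $\nu(\tau)$, which is initially $0$. At stage $s$, look for a prefix $\tau$ of $\sigma_s$ that has room for $w_s$, in the sense that
\[
\nu(\tau)+w_s\leq 2^{-y-K_s(|\tau|)}.
\]
If there is one, then $y$ accepts $s$, and $w_s$ is added to the load of the shortest such $\tau$.

The weights counted in (ii) are all placed on prefixes of $Z$. So their sum is at most $\sum_t2^{-y-K(t)}\leq 2^{-y}$.

For (i), note that the limit loads are approximable from below and add up to at most $2$. By \eqref{eq:coding} they are $O(2^{-K(\tau)})$. If the limit load of $A\restr_t$ were equal to $2^{-y-K(t)}$ for all $t$, then $A$ would be $K$-trivial. So for some $t$ it is strictly smaller. Since $w_s\to0$, the string $A\restr_t$ has room for $w_s$ at all large stages $s$. Stages with $w_s=0$ are always accepted, so (i) follows from \eqref{eq:late}.
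\end{proof}

\subsection{Movable markers and the construction of \texorpdfstring{$B$}{B}}
We say that stage $s$ \emph{disturbs} a number $y<s$ if at least one of the following holds:
\begin{itemize}
\item $s=y+1$;
\item $y$ does not accept $s$;
\item $X_e(y)[s]\neq X_e(y)[s-1]$ for some $e\leq y$.
\end{itemize}
By Lemma \ref{le:accept}(i), there is a last stage $f(y)>y$ that disturbs $y$. Define
\[
t_0=0,\qquad t_{j+1}=f(t_j),\qquad B=\{t_j\mid X_j(t_j)=0\}.
\]
Then $B$ differs from $X_j$ at $t_j$. It remains to show that $B\leq_K A$.

For $y<s$, let $f_s(y)$ be the last stage $\leq s$ that disturbs $y$, so that $y<f_s(y)\leq s$. The \emph{markers at stage $s$} are the terms of the increasing sequence
\[
T_s=(0,\ f_s(0),\ f_s(f_s(0)),\ \dots,\ s),
\]
which is computable from $s$. We need two properties of these sequences:
\begin{gather}
\text{if $t_j\leq s$, then $T_s$ begins with $t_0,\dots,t_j$;}\label{eq:true}\\
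\text{if $y\in T_s$ and $y\leq u\leq s$, then $y\in T_u$.}\label{eq:once}
\end{gather}
The first holds because $f_s(t_i)=t_{i+1}$ for $i<j$. The second holds because each $v<y$ in $T_s$ has $f_s(v)\leq y\leq u$, and hence $f_u(v)=f_s(v)$.

Let $r(y)$ be the first stage $u>y$ with $y\notin T_u$, if there is one. This is a partial computable function. By \eqref{eq:once}, if $y\in T_s$ and $r(y)$ is defined, then $r(y)>s$.

\subsection{Verification}
Let $z_s$ be the largest $t_j\leq s$. In other words, $z_s$ is the last marker at stage $s$ that is in its final position. We show that $z_s$ is essentially all that is needed to describe $B\restr_{n(s)}$, and that naming it costs only a constant.

\begin{lem}\label{le:decode}
$K(B\restr_{n(s)})\leq K(s,z_s)+O(1)$.
\end{lem}
\begin{proof}
Let $z_s=t_j$. By \eqref{eq:true}, the pair $(s,z_s)$ determines $t_0,\dots,t_j$ effectively. For $i<j$, no stage after $s$ disturbs $t_i$, and $i\leq t_i$. Hence $B(t_i)=1-X_i(t_i)[s]$. Apart from $t_0,\dots,t_j$, no number $\leq s$ can be in $B$. So $B\restr_{n(s)}$ is computable from $(s,z_s)$ and the single bit $B(t_j)$.
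\end{proof}

\begin{lem}\label{le:cheap}
For the stages $s$ with $\sigma_s\prec A$, we have $w_s=O(2^{-K(s,z_s)})$.
\end{lem}
\begin{proof}
Let $\mu(s,z)=w_s$ if $z\in T_s$ and at least one of the following holds:
\begin{itemize}
\item[(1)] $z$ is among the last three terms of $T_s$;
\item[(2)] the term $y$ that follows $z$ in $T_s$ accepts $s$, the stage $r(y)$ is defined, and $\sigma_s\prec A_{r(y)}$.
\end{itemize}
Let $\mu(s,z)=0$ otherwise. Both conditions are c.e., so $\mu$ is approximable from below. The pairs in (1) contribute at most $3\sum_s w_s\leq6$ to the sum of $\mu$. For a fixed $y$, the pairs in (2) have distinct first coordinates, so they contribute at most $2^{-y}$ by Lemma \ref{le:accept}(ii) with $Z=A_{r(y)}$. Thus
\[
\sum_{s,z}\mu(s,z)\leq 6+\sum_y2^{-y}<\infty.
\]
By \eqref{eq:coding}, it suffices to show that $(s,z_s)$ satisfies (1) or (2) whenever $\sigma_s\prec A$.

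Suppose that $z_s=t_j$ does not satisfy (1), and let $y$ follow it in $T_s$. The next term $f_s(y)$ is not the last one, so it is less than $s$. Hence $s$ does not disturb $y$, and so $y$ accepts $s$. Next, $t_j<y<s<t_{j+1}$, so $y\notin T_{t_{j+1}}$ by \eqref{eq:true}. Therefore $r(y)$ is defined, and $r(y)>s$. Finally, $A_s\subseteq A_{r(y)}\subseteq A$, and $\sigma_s$ is a prefix of both $A_s$ and $A$. So it is a prefix of $A_{r(y)}$, and (2) holds.
\end{proof}

Given $n$, choose $s$ as in \eqref{eq:opt}. By Lemmas \ref{le:decode} and \ref{le:cheap},
\[
K(B\restr_n)\leq K(s,z_s)+O(1)\leq-\log_2 w_s+O(1)=K(A\restr_n)+O(1).
\]
Hence $B\leq_K A$. This proves Proposition \ref{pr:nontriv} and completes the proof of Theorem \ref{th:main}. \qed

\subsection{Proof of Corollary \ref{co:many}}
Suppose that none of $A_0,\dots,A_k$ is $K$-trivial. Apply Lemma \ref{le:accept} to each of them, and let $s$ disturb $y<s$ whenever $y$ fails to accept $s$ with respect to at least one of them. Keep the other two clauses. Each $y$ is still disturbed only finitely often, and the verification applies to each $A_i$ separately. So $B\in\mathcal{C}$, and $\mathcal{C}$ is not contained in the given family $(X_e)$. The other two implications follow as in the proof of Theorem \ref{th:main}, with $\min_{i\leq k}K(A_i\restr_n)$ in place of $K(A\restr_n)$. \qed

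\begin{thebibliography}{99}
\bibitem{Ba} G.~Barmpalias, \emph{Universal computably enumerable sets and initial segment prefix-free complexity}, Inform. and Comput. 233 (2013). arXiv:1110.1864.

\bibitem{BL} G.~Barmpalias and A.~Li, \emph{Kolmogorov complexity and computably enumerable sets}, Ann. Pure Appl. Logic 164 (2013). arXiv:1111.4339.

\bibitem{BV} G.~Barmpalias and C.~Vlek, \emph{Kolmogorov complexity of initial segments of sequences and arithmetical definability}, Theoret. Comput. Sci. 412 (2011).

\bibitem{cover} L.~Bienvenu, A.~R. Day, N.~Greenberg, A.~Ku\v{c}era, J.~S. Miller, A.~Nies and D.~Turetsky, \emph{Computing $K$-trivial sets by incomplete random sets}, Bull. Symb. Log. 20 (2014). arXiv:1305.5514.

\bibitem{BDMN} L.~Bienvenu, R.~Downey, A.~Nies and W.~Merkle, \emph{Solovay functions and their applications in algorithmic randomness}, J. Comput. System Sci. 81 (2015). arXiv:1603.08351.

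\bibitem{BS} L.~Bienvenu and A.~Shen, \emph{$K$-trivial, $K$-low and MLR-low sequences: a tutorial}. arXiv:1407.4259.

\bibitem{DH} R.~Downey and D.~Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, 2010.

\bibitem{DHL} R.~Downey, D.~Hirschfeldt and G.~LaForte, \emph{Randomness and reducibility}, J. Comput. System Sci. 68 (2004).

\bibitem{DHNS} R.~Downey, D.~Hirschfeldt, A.~Nies and F.~Stephan, \emph{Trivial reals}, Proceedings of the 7th and 8th Asian Logic Conferences, Singapore Univ. Press, 2003, 103--131.

\bibitem{HNS} D.~Hirschfeldt, A.~Nies and F.~Stephan, \emph{Using random sets as oracles}, J. Lond. Math. Soc. (2) 75 (2007), 610--622.

\bibitem{Nies} A.~Nies, \emph{Lowness properties and randomness}, Adv. Math. 197 (2005), 274--305.
\end{thebibliography}
\end{document}
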